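# Tight bounds for online maximum matching with edge recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edges of a graph arrive online, and an algorithm maintains a matching while changing the status of each edge at most $k$ times. The optimal competitive ratio was known to lie between $1+\Omega(1/k)$ and $1+O(\log k/k)$. We close this gap. The optimal deterministic ratio is $1+(\ln k+O(1))/k$. When unmatched edges may also depart, it is $1+(\ln k+1+o(1))/k$. The optimal randomized ratio under arrivals is $1+\Theta(\log k/k)$, and randomization reduces the excess over $1$ by a factor of at least $2-o(1)$.

## 1. Introduction

### The problem

In *online matching with $k$ edge-recourse*, the edges of a graph $G$ arrive one at a time. After each request the algorithm holds a matching $M$ of $G$. An edge *flips* when it enters or leaves $M$, and each edge may flip at most $k$ times. This is the *arrival model*. In the *limited departure model* of [1], a request may also delete one edge that is not currently in $M$.

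Let $\nu(G)$ be the size of a maximum matching. An algorithm is *$c$-competitive* if there is a constant $d\ge0$ such that $|M|\ge \nu(G)/c-d$ after every request of every input. It is *strictly* $c$-competitive if one can take $d=0$. For randomized algorithms, $|M|$ is replaced by its expectation and the adversary is oblivious.

We write $D_k$ and $R_k$ for the infima of the achievable deterministic and randomized ratios in the arrival model, and $D_k^{\rm dep}$ for the deterministic infimum in the limited departure model. Clearly $R_k\le D_k\le D_k^{\rm dep}$.

### Previous results

Avitabile, Mathieu and Parkinson [2] introduced the model for general packing problems. They gave a doubling algorithm with ratio $1+O(\log k/k)$, and lower bounds of $1+1/k$ for deterministic and $1+1/(9k-1)$ for randomized algorithms. (We quote these in the form given in [1].) Boyar, Favrholdt, Kotrbčík and Larsen [5] showed that the optimal deterministic ratios for $k=1$ and $k=2$ are $2$ and $3/2$.

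Angelopoulos, Dürr and Jin [1] improved the analysis of the doubling algorithm, for even $k\ge4$, to
$$
\min_{r>1}\frac{r^k}{r^{k-1}-r}=1+\frac{\ln k+1+o(1)}{k}. \tag{1}
$$
They also gave an algorithm, $L$-Greedy, with a better bound for $k\le20$. They raised the deterministic lower bound to $1+1/(k-1)$. For the limited departure model and even $k\ge 4$ they proved the lower bound $(k^2-3k+6)/(k^2-4k+7)=1+1/k+O(1/k^2)$.

These lower bounds are stated for the strict ratio. To our knowledge, the bounds above are the best known. Later work on hard recourse budgets [7, 8] treats different models.

### New results

All our lower bounds allow an arbitrary additive constant $d$, and all our upper bounds are strict. The theorems therefore hold under either definition of the competitive ratio.

**Theorem 1 (deterministic algorithms).** As $k\to\infty$,
$$
1+\frac{\ln k+1-\ln\frac32-o(1)}{k}\;\le\; D_k\;\le\; D_k^{\rm dep}\;=\;1+\frac{\ln k+1+o(1)}{k}.
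$$
The $o(1)$ terms are $O(k^{-1/6}\ln^2k)$. The lower bounds hold on bipartite graphs.

**Theorem 2 (randomized algorithms).** As $k\to\infty$,
$$
1+\Big(\frac1{12\ln 2}-o(1)\Big)\frac{\ln k}{k}\;\le\;R_k\;\le\;1+\Big(\frac12+o(1)\Big)\frac{\ln k}{k}.
$$
The lower bound holds on forests of maximum degree three.

Equivalently, the budget needed for ratio $1+\varepsilon$ is $(1+o(1))\,\varepsilon^{-1}\ln(1/\varepsilon)$ for deterministic algorithms and $\Theta(\varepsilon^{-1}\log(1/\varepsilon))$ for randomized ones. So the logarithmic factor in [2] is necessary, already for matching. The two theorems also show that $R_k<D_k$ for all large $k$.

The main contribution of Theorem 1 is its lower bounds. Its upper bound has the same asymptotic form as (1). We derive it from a simple new algorithm whose guarantee is strictly smaller than (1) for every even $k\geq4$.

**Theorem 3.** For every $k\ge1$ and $r\ge1$, the limited departure model admits a deterministic algorithm with strict competitive ratio at most
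$$
r+\frac1{r^{k-1}+1}\quad(k\text{ even}),\qquad\qquad r+\frac1{r^{k-1}}\quad(k\text{ odd}).
$$

Some values are shown below. We do not improve the upper bounds stated in [1] for $k\in\{4,6,10,12\}$.

| $k$ | 8 | 14 | 16 | 18 | 20 | 22 |
|---|---|---|---|---|---|---|
| best bound in [1], rounded down | 1.428 | 1.307 | 1.300 | 1.247 | 1.242 | 1.222 |
| Theorem 3, rounded up | 1.419 | 1.285 | 1.257 | 1.235 | 1.216 | 1.200 |
| value of $r$ | 1.20 | 1.18 | 1.17 | 1.16 | 1.15 | 1.14 |

Section 2 sets up the adversary's tools. Section 3 gives a short proof of the $1+\Omega(\log k/k)$ lower bound, including an explicit deterministic bound that beats $1+1/(k-1)$ for all $k\ge16$. Section 4 proves the sharp deterministic lower bounds. Section 5 gives the algorithms.

## 2. Two operations for the adversary

A vertex is *used* once it has been an endpoint of a released edge, and *new* before that. Let $U$ denote the current number of used vertices. Our adversaries use a number of vertices bounded in terms of $k$, $c$ and $d$, so the vertex set can be announced in advance.

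**Killing.** To *kill* a vertex $v$, release an edge from $v$ to a new vertex $v'$, and declare both vertices dead. The edge $vv'$ never departs, and dead vertices receive no further edges. The *live graph* $H$ is the subgraph of $G$ induced by the used vertices that are not dead.

Simulating vertex deletion by a pendant edge is a known device in work on maintaining exact maximum matchings; see [4] and the references there. We need a version for approximate matchings. Call a component $C$ of $H$ *deficient* if $|M\cap E(C)|<\nu(C)$.

**Lemma 4.** The number of deficient components is at most $\nu(G)-|M|$.

*Proof.* Suppose there have been $z$ kills. The $z$ pendant edges are disjoint from each other and from $H$, so $\nu(G)\ge z+\nu(H)$. Every edge outside $H$ meets one of the $z$ killed vertices, so $|M|\le z+|M\cap E(H)|$. Hence
$$
\nu(G)-|M|\ge\sum_C\big(\nu(C)-|M\cap E(C)|\big),
$$
where the sum is over the components of $H$. ∎

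For a $c$-competitive algorithm put $\varepsilon=1-1/c$, and note that $c\ge1+\varepsilon$. Since $\nu(G)\le U/2$, after every request we have
$$
\#\{\text{deficient components}\}\;\le\;\varepsilon U/2+d. \tag{2}
$$
For a randomized algorithm on a fixed input, (2) holds in expectation.

**Toggling.** An *even path* is a component of $H$ that is a path with an even number of vertices. It has a unique perfect matching. We call it *solved* if $M$ contains that matching. Otherwise it is deficient.

To *toggle* an even path, attach a new vertex to each of its two ends. This is the basic step of the lower bounds in [1]. The result is again an even path, and an old edge belongs to the new perfect matching exactly when it did not belong to the previous one. This gives the following.

**Observation 5.** Suppose an even path is solved at two moments, and its only change in between is one toggle. Then every edge it had at the first moment flips between the two moments.

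Neither fact assumes anything about how the algorithm updates its matching.

## 3. A lower bound on forests

**Proposition 6.** Let $A\ge2$ be an integer and let $L=\lfloor\log_2(4A/3)\rfloor$. The following hold even on forests of maximum degree three.

* (a) If $L(A-2)>k$, then $D_k\ge1+\frac1{2A-2}$.
* (b) If $L(A-1)\ge2k$, then $R_k\ge1+\frac1{6A}$.

*Proof.* Put $h=L-1$, so that $3\cdot2^h\le2A$. Let $Z$ be a large integer. Release $Z$ disjoint copies of the path $v_1v_2\cdots v_{2A}$. In each copy, *mark* the edges $v_{3i-2}v_{3i-1}$ for $1\le i\le2^h$.

The input continues in levels $j=0,\dots,h$. At the start of level $j$:

* $U/2=Z2^jA$;
* $H$ consists of $Z2^j$ even paths, each containing $2^{h-j}$ consecutive marked edges of one copy.

Level $j$ consists of $Z2^j(A-1)$ toggles, chosen as described below. If $j<h$, we then split every path by killing the vertex $v_{3i}$ that separates the first half of its marked edges from the second half. Exactly one of the two resulting paths has an odd number of vertices, and we attach a new vertex to one of its ends.

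Each toggle and each split increases $U/2$ by one. So $U/2$ grows by $Z2^jA$ in total, and both properties hold at the start of level $j+1$.

Every edge released after the initial paths attaches a new leaf, so $G$ is a forest. Killed vertices have degree three. A live vertex has at most two live neighbours and at most one killed neighbour. Hence the maximum degree is at most three.

(a) Suppose a deterministic algorithm has $c<1+1/(2A-2)$, that is, $\varepsilon<1/(2A-1)$. During the toggles of level $j$ we have $U/2\le Z2^j(2A-1)$. For large $Z$, the right side of (2) is therefore less than $Z2^j$. So whenever a toggle is due, some path is solved, and we toggle such a path.

By Observation 5, every toggle other than the first on its path in this level certifies a further flip of each of the $2^{h-j}$ marked edges on that path. Each level thus forces at least $Z2^j(A-2)\cdot 2^{h-j}$ flips of marked edges. There are $L$ levels and $Z2^h$ marked edges, so $L(A-2)\le k$, a contradiction.

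(b) Let each level consist of $A-1$ rounds, where a round toggles every path once. This input does not depend on the algorithm. Let $e$ be a uniformly random marked edge. In each level, it lies on a uniformly random path.

After $i$ rounds of level $j$, where $0\le i\le A-1$, we have $U/2=Z2^j(A+i)$. By (2), the path containing $e$ is then deficient with probability at most $\varepsilon(A+i)+d/Z$. By Observation 5 and a union bound, $e$ flips during round $i\ge1$ with probability at least $1-\varepsilon(2A+2i-1)-2d/Z$. Summing over all rounds and levels gives
$$
k\;\ge\;L(A-1)\big(1-(3A-1)\varepsilon-2d/Z\big).
$$
Let $Z\to\infty$. Since $L(A-1)\ge2k$, we obtain $\varepsilon\ge1/(6A)$. ∎

The least $A$ satisfying the hypothesis of (b) is $(2+o(1))k/\log_2k$. This proves the lower bound in Theorem 2. It holds even for an algorithm that knows the whole input in advance but must be competitive after every request.

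For $k\ge16$, take $A=\lfloor k/3\rfloor+3$ in (a). Then $L\ge3$ and $3(A-2)>k$, so
$$
D_k\ge1+\frac1{2\lfloor k/3\rfloor+4}>1+\frac1{k-1}.
$$

## 4. The sharp deterministic lower bounds

We treat both models together. Put
$$
\gamma=\begin{cases}2/3&\text{in the arrival model,}\\ 1&\text{in the limited departure model,}\end{cases}
\qquad \Lambda=1+\ln(\gamma k),\qquad\delta=k^{-1/6},\qquad\eta=8\Lambda\delta .
$$

**Proposition 7.** If $k$ exceeds an absolute constant, every deterministic $c$-competitive algorithm satisfies
$$
\varepsilon=1-1/c\;>\;(1-\eta-17\delta)\,\Lambda/k .
$$

Since $c\ge1+\varepsilon$ and $(\eta+17\delta)\Lambda=O(k^{-1/6}\ln^2k)$, this gives both lower bounds in Theorem 1.

Here is the idea. When the optimum is about $n$, the adversary has about $\gamma n$ marked edges, and it gives the $i$-th one weight about $1/i$. The weighted number of flips is at most about $k\ln n$. It therefore suffices to force flips of total weight slightly above $k/n$ for each unit increase of $n$. The marked edges can be arranged into about
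$$
\sum_{i\le\gamma n}\min\Big(1,\frac{n}{ki}\Big)\approx\frac{\Lambda n}{k}
$$
paths of at least that weight. If $\varepsilon$ is noticeably below $\Lambda/k$, one of these paths is always solved and can be toggled. The paths must be rearranged as $n$ grows. To make this cheap, we move light edges in blocks.

### 4.1 A covering lemma

**Lemma 8.** Consider finitely many items with sizes in $(0,1]$ and total size $X$. Let $Y$ be the total size of the items larger than $\delta$. If $s$ is an integer with $2Y+1\le s\le X/(1+\delta)$, then there are $s$ disjoint groups of items, each of total size at least $1$.

*Proof.* Put each item larger than $\delta$ in its own group. While two groups have size at most $1/2$, merge them. This leaves at most $2Y+1$ groups, each of size at most $1$. Add empty groups until there are $s$.

While some group has size less than $1$, add an unused item to it. Unused items have size at most $\delta$, so every group stays below $1+\delta$. The total size in the groups thus stays below $s(1+\delta)\le X$, and an unused item is always available. ∎

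### 4.2 Setup

For the rest of this section, $k$ is sufficiently large and we suppose, for a contradiction, that
$$
\varepsilon k\le(1-\eta-17\delta)\Lambda. \tag{3}
$$
Fix a multiple $b$ of $3$ with $\delta^{-2}\le b\le2\delta^{-2}$, and put $q=\gamma b$.

**Blocks.** A *block* is a path $u_1\cdots u_{2b}$ designated by the adversary. It has $q$ *marked* edges. These are $u_{3i-2}u_{3i-1}$ for $1\le i\le q$ in the arrival model, and $u_{2i-1}u_{2i}$ for $1\le i\le q$ in the departure model.

Blocks are numbered $1,2,\dots$ in order of creation. Each marked edge of block $j$ has weight $1/(qj)$. Define
$$
\Phi=\sum_{e\text{ marked}}\operatorname{weight}(e)\cdot(\text{number of flips of }e\text{ so far}).
$$
The quantity $\Phi$ never decreases. When there are $m$ blocks, the budget gives
$$
\Phi\le k\sum_{j\le m}1/j\le k(1+\ln m). \tag{4}
$$

When a block is old enough, the adversary *opens* it, which means that it tries to separate the marked edges from each other. If this fails, the block is *spoiled* and is never used again. A *piece* is either an unopened block, or a single marked edge of an opened block that is not spoiled.

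**Parameters.** The adversary works in epochs $t=0,1,\dots$. Starting from an integer $J_0$, define
$$
J_{t+1}=J_t+\lceil\delta J_t\rceil,\qquad m_t=bJ_t,\qquad N_t=\frac{b\,m_t}{k}.
$$
Since $b^2/k\le4\delta^2$, we have
$$
N_t\le4\delta^2J_t. \tag{5}
$$
Choose $J_0$ so large that $\delta N_0\ge b+d$. Then $\delta J_t\ge1$ for all $t$, and so
$$
x_t:=\frac{m_{t+1}-m_t}{m_t}\in[\delta,2\delta].
$$

**Invariants.** At the start of epoch $t$ the following hold.

* **(I1)** There are $m_t$ blocks, and exactly the first $J_t$ are opened. Every piece is a component of $H$.
* **(I2)** $U/2\le(1+9\delta)\,b\,m_t$.
* **(I3)** None of the first $J_0$ blocks is spoiled. For every $\tau\le t$, at most $4\Lambda\delta J_\tau$ of the first $J_\tau$ blocks are spoiled.

To initialize, release $m_0$ disjoint blocks, except that for the first $J_0$ blocks we release only the marked edges and regard these blocks as opened. The invariants then hold for $t=0$.

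### 4.3 Grouping the pieces

Fix an epoch $t$, and write $J,m,N$ for $J_t,m_t,N_t$. Put
$$
s=\lfloor(1-\eta-2\delta)\Lambda N\rfloor .
$$
Using $\delta N\ge1$ and (5), we have
$$
(1-\eta-3\delta)\Lambda N\;\le\; s\;\le\;4\Lambda\delta^2J\;\le\; J. \tag{6}
$$

**Lemma 9.** There are $s$ disjoint groups of pieces such that the marked edges in each group have total weight at least $1/N$.

*Proof.* If the marked edges of a piece have total weight $w$, give the piece size $\min(1,Nw)$. It suffices to check the hypotheses of Lemma 8.

By (5), an unopened block has size at most $N/J\le4\delta^2\le\delta$. Let $f(y)=\min(q,N/y)$. If block $j$ is not spoiled, its pieces have total size $f(j)$, whether or not it is opened. The function $f$ is nonincreasing, $qm/N=\gamma k$, and $q\le\delta N$. Therefore
$$
\sum_{j=1}^m f(j)\;\ge\;\int_0^m f(y)\,dy-q\;=\;N\Big(1+\ln\frac{qm}{N}\Big)-q\;\ge\;(1-\delta)\Lambda N .
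$$

By (I3) and $J_{\tau+1}\le2J_\tau$, for every $j\le m$ at most $\eta j$ of the first $j$ blocks are spoiled. As $f$ is nonnegative and nonincreasing, summation by parts shows that spoiled blocks contribute at most an $\eta$ fraction of $\sum_{j\le m} f(j)$. So the total size of the pieces satisfies
$$
X\ge(1-\eta)(1-\delta)\Lambda N\ge(1+\delta)s .
$$

A piece larger than $\delta$ is a single marked edge of a block $j<N/(q\delta)$. The total size of these pieces satisfies
$$
Y\le\int_0^{N/(q\delta)}f(y)\,dy=N\Big(1+\frac{\ln k}{6}\Big).
$$
By (6), $s\ge(1-o(1))N\ln k$. Since $N\ge1$, it follows that $2Y+1\le s$ for large $k$. ∎

### 4.4 One epoch

Put $\Delta=m_{t+1}-m=x_tm$ and $T=b\Delta+3m$. The epoch has four steps.

**Step 1: assemble.** Join the pieces of each group from Lemma 9 into a path, placing one new *connector* vertex between consecutive pieces. If the path has an odd number of vertices, attach one more connector at an end. This gives $s$ even paths. The number of connectors is at most the number of pieces, which is at most $m+qJ\le2m$.

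**Step 2: toggle.** Repeat $T$ times: choose one of these $s$ paths that is solved, and toggle it. We show below that such a path always exists. The $2T$ vertices added in this step form $2s$ *tails*, possibly empty, one at each end of each path.

**Step 3: dismantle.** Starting from its inner end, divide each tail into consecutive segments of $2b+1$ vertices and a shorter remainder. The number of full segments is at least $2T/(2b+1)-2s$. This is at least $\Delta$, because $\Delta\le m$ and $s\le J$ give
$$
(2b+1)(\Delta+2s)=2b\Delta+\Delta+(4b+2)s\le2b\Delta+6m=2T.
$$
Choose $\Delta$ full segments. In each, designate the outer $2b$ vertices as a new block. Kill the other $6m$ tail vertices and all the connectors. Every old piece and every new block is now a component of $H$.

**Step 4: open** the blocks $J+1,\dots,J_{t+1}$.

* In the arrival model, kill $u_3,u_6,\dots,u_{2b}$ in each of them. This takes at most $m$ kills, and no block is spoiled.
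* In the departure model, as long as one of these blocks has an unmarked edge outside the current matching, delete one such edge. The algorithm may respond after each deletion. When no further deletion is possible, declare spoiled those of these blocks that still have an unmarked edge.

In both models, (I1) now holds for $t+1$.

**The graph stays bipartite.** Maintain a proper two-colouring of $G$. Each piece has an even number of vertices, so its ends have different colours. In Step 1, orient each successive piece so that the two neighbours of the connector preceding it have the same colour. All other edges released in the epoch attach new leaves.

**Vertex count.** The four steps use at most $2m$, $2b\Delta+6m$, $8m$ and $m$ new vertices, respectively. Since $m\le\Delta/\delta\le\delta b\Delta$, the total is at most
$$
2b\Delta+17m\le2(1+9\delta)\,b\Delta .
$$
This preserves (I2). It also shows that, at every moment of the epoch,
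$$
U/2\le(1+9\delta)(1+2\delta)\,bm\le(1+12\delta)\,kN .
$$

**Step 2 can be carried out.** By (2), (3), (6) and $d\le\delta N$, the number of deficient components at any moment of the epoch is at most
$$
(1-\eta-17\delta)(1+12\delta)\Lambda N+\delta N\;\le\;(1-\eta-4\delta)\Lambda N\;<\;s. \tag{7}
$$
So one of the $s$ paths is solved whenever a toggle is due.

**Few blocks are spoiled.** Consider the end of Step 4 in the departure model. A newly spoiled block still has an unmarked edge, and that edge is in $M$. The component of $H$ containing this edge lies inside the block. It is an even path whose perfect matching consists of marked edges, so it is deficient. By (7) and (6), the number of newly spoiled blocks is less than
$$
s\le4\Lambda\delta^2J\le4\Lambda\delta\,(J_{t+1}-J).
$$
This preserves (I3).

### 4.5 The contradiction

Consider a toggle in Step 2 that is not the first on its path in this epoch. The path was solved just before this toggle and just before its previous toggle. By Observation 5, every marked edge of its group flipped in between. By Lemma 9, these flips add at least $1/N$ to $\Phi$.

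There are at least $T-s\ge b\Delta$ such toggles, and they account for distinct flips. So epoch $t$ increases $\Phi$ by at least $b\Delta/N=kx_t$. After $t$ epochs, (4) gives
$$
\sum_{\tau<t}x_\tau\;\le\;1+\ln m_t\;=\;1+\ln m_0+\sum_{\tau<t}\ln(1+x_\tau).
$$
The function $x-\ln(1+x)$ is increasing for $x>0$, and $x_\tau\ge\delta$. Hence
$$
t\,\big(\delta-\ln(1+\delta)\big)\le1+\ln m_0 .
$$
This fails once $t$ exceeds a bound depending only on $k$ and $d$. So (3) is false, and Proposition 7 is proved. ∎

## 5. Algorithms

### 5.1 Proof of Theorem 3

The algorithm puts weights on vertices, as in the analysis of $L$-Greedy in [1]. We let the weights grow exponentially with use and treat them as prices, in the spirit of Awerbuch, Azar and Plotkin [3]. Path costs based on reassignment counts also appear in [7].

Put
$$
a=\frac1{2(r^{k-1}+1)}\quad(k\text{ even}),\qquad\qquad a=\frac1{2r^{k-1}}\quad(k\text{ odd}).
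$$
Let $t(v)$ be the number of augmenting paths applied so far that contain $v$. The *price* of $v$ is $0$ if $t(v)=0$, and $a\,r^{t(v)-1}$ otherwise. The price of a path is the sum of the prices of its vertices.

> **Algorithm.** After each request, while there is an $M$-augmenting path of price less than $1$, augment along it.

Departures do not change $M$. So $M$ changes only by augmentation, and $v$ is matched exactly when $t(v)\ge1$.

*The budget is respected.* Suppose an augmenting path $P$ contains an edge $uv$ that has already flipped $k$ times. Then $t(u),t(v)\ge k$, so $u$ and $v$ have total price at least $2ar^{k-1}$. For odd $k$, this equals $1$.

For even $k$, the edge $uv$ is not in $M$, while $u$ and $v$ are both matched. Their partners are then two further vertices of $P$, each of price at least $a$. So the price of $P$ is at least $2ar^{k-1}+2a=1$. In both cases $P$ is not applied.

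*The ratio.* Augmenting along a path of price $p<1$ multiplies the prices of its inner vertices by $r$, and raises the prices of its two ends from $0$ to $a$. The total price increases by $(r-1)p+2a\le r-1+2a$. The total price of all vertices is therefore at most $(r-1+2a)|M|$.

The symmetric difference of $M$ and a maximum matching contains $\nu(G)-|M|$ vertex-disjoint augmenting paths. Once a request has been processed, each of them has price at least $1$. Hence $\nu(G)-|M|\le(r-1+2a)|M|$, that is,
$$
\nu(G)\le(r+2a)|M|. \qquad ∎
$$

For $k\geq2$, taking $r=k^{1/(k-1)}$ gives
$$
D_k^{\rm dep}\le k^{1/(k-1)}+\frac1k=1+\frac{\ln k+1}{k}+O\Big(\frac{\ln^2k}{k^2}\Big).
$$
Together with Proposition 7, this proves Theorem 1.

For even $k\ge4$ and $r>1$,
$$
\frac{r^k}{r^{k-1}-r}=\frac{r}{1-r^{2-k}}>r+r^{3-k}>r+\frac1{r^{k-1}+1}.
$$
Evaluating at the minimizer in (1) shows that Theorem 3 is strictly stronger than (1).

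### 5.2 Proof of the upper bound in Theorem 2

We give the thresholds of the doubling algorithm of [2] a random offset, a standard device for doubling algorithms [6]. The count of exhausted edges follows the argument in [1]. Assume that $k$ is even; otherwise use the budget $k-1$.

Put $\mu=(\ln k)/(k-1)$ and choose $\theta$ uniformly from $[0,1)$. Internally, maintain a maximum matching $M^*$ by augmenting paths, so that the set of vertices it covers only grows. Let
$$
\ell=\Big\lfloor\frac{\ln\nu(G)}{\mu}-\theta\Big\rfloor .
$$
At the first request, and whenever $\ell$ increases, *synchronize*: replace $M$ by the set of edges of $M^*$ that have flipped fewer than $k$ times. This respects the budget. Indeed, an edge of $M$ has flipped an odd number of times, hence fewer than $k$ times, and may be removed.

Let $M_p^*$ and $\ell_p$ be the values of $M^*$ and $\ell$ at the $p$-th synchronization. Then
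$$
e^{\mu(\ell_p+\theta)}\le|M_p^*|<e^{\mu(\ell_p+1+\theta)} .
$$
An edge of $M_p^*$ omitted at synchronization $p$ flipped in $k$ earlier synchronizations. It therefore first entered $M$ at synchronization $p-k$ or earlier, and both its ends are covered by $M^*_{p-k}$.

So no edge is omitted if $p\le k$. If $p>k$, then the omitted edges are disjoint and $\ell_{p-k}\le\ell_p-k$, so their number is at most
$$
|M^*_{p-k}|<e^{\mu(\ell_p-k+1+\theta)}=\frac1k\,e^{\mu(\ell_p+\theta)} .
$$
Consequently $|M|\ge(1-1/k)\,e^{\mu(\ell+\theta)}$ after every request.

For a fixed input we have $e^{\mu(\ell+\theta)}=\nu(G)e^{-\mu F}$, where $F$ is the fractional part of $\mu^{-1}\ln\nu(G)-\theta$. This is uniform on $[0,1)$. Since $e^{-\mu F}\ge1-\mu F$,
$$
\mathbb E|M|\ge\Big(1-\frac1k\Big)\Big(1-\frac\mu2\Big)\nu(G).
$$
Thus $R_k\le1+\frac{\ln k}{2k}+O(1/k)$, which completes the proof of Theorem 2. ∎

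## 6. What remains open

In the arrival model, Theorem 1 places $k(D_k-1)-\ln k$ asymptotically between $1-\ln\frac32\approx0.595$ and $1$. We have not determined this constant. The leading constant for randomized algorithms and the exact ratios for small $k\ge4$ also remain open.
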